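\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remarks}[theo]{Remarks}
\newtheorem{defn}[theo]{Definition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\eqd}{\stackrel{\mathcal{D}}{=}}

\begin{document}

\begin{center}
{\LARGE Densities for belief propagation on branching trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the Lebesgue decomposition of the solutions to a class of nonlinear, vector-valued stochastic fixed-point equations with discrete randomness. Every solution other than a point mass is the sum of an atomic part, produced by finite trees, and an absolutely continuous part, produced by infinite ones. In particular, the continuous part of the limiting marginal distribution of random 2-SAT is equivalent to Lebesgue measure. The result also covers random $k$-SAT, Ising models with discrete disorder, and the posterior in the $q$-state reconstruction problem, and on regular trees it gives infinitely differentiable densities. The proof couples the recursion with a linear function on a weighted branching tree and bounds the Kantorovich-Rubinstein distance between the two.
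\end{abstract}

\section{Introduction}

The subject of this paper is the nonlinear stochastic fixed-point equation (SFPE)
\begin{equation} \label{eq:SFPE}
X \eqd \Phi_\xi(X_1, \dots, X_N),
\end{equation}
where the discrete random variable $\xi$ determines both the number $N$ of arguments and the smooth map $\Phi_\xi$, and the $\{X_i\}$ are i.i.d.~copies of the $\R^m$-valued vector $X$, independent of $\xi$. Such equations (see \cite{AB} for a survey) describe the marginals of spin systems and constraint satisfaction problems on sparse random graphs, where they appear as fixed points of belief propagation \cite{2SAT, DM, MM, MS}. Their solutions are rarely explicit. Since no continuous randomness enters \eqref{eq:SFPE}, it is not even clear whether a solution should be discrete, singular continuous, or absolutely continuous.

A basic example is random 2-SAT with average variable degree $d<2$. It was shown in \cite{2SAT} that the empirical distribution of the marginals of a uniformly chosen satisfying assignment converges to a law $\pi_d$ given by an equation of the form \eqref{eq:SFPE}. M\"uller, Neininger and Zhu \cite{MNZ} then proved that the atoms of $\pi_d$ are the rationals in $(0,1)$, that $\pi_d$ is discrete for $d \leq 1$, and that for $1<d<2$ it also has a continuous part with support $[0,1]$. Their theorem leaves open whether this part is singular or has a density, and to our knowledge this was not known for any $d \in (1,2)$. For linear equations there is a well-developed theory of densities \cite{FJ, Liu, Leckey, DaMe}. It rests on the factorization of the characteristic function over the branches of the tree, which is lost when $\Phi_\xi$ is nonlinear.

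We prove that the continuous part of $\pi_d$ has an almost everywhere positive density for every $d \in (1,2)$. This is a case of a general theorem: if $E[N]>1$, and $\Phi_\xi$ is a nondegenerate contraction in each argument separately, then no solution of \eqref{eq:SFPE} has a singular continuous part. In dimension $m \geq 2$ we add an irreducibility condition. The contraction hypothesis concerns one edge at a time, so it holds for belief propagation at every positive temperature, including the regimes with several fixed points. We do not assume that the solution is unique, that it is a function of the tree (endogenous), or that it has any moments.

Our starting point is the method of Chen and Olvera-Cravioto \cite{CO}, who couple two weighted branching trees node by node and bound, one generation at a time, the Kantorovich-Rubinstein distance between linear functions built on them. Here the first tree carries the nonlinear recursion and the second carries its linearization, whose weights are Jacobians. The linear function is a sum of many independent terms, so the coupling shows that the solution is nearly flat at some small scale. Branching then passes this flatness on to all smaller scales. Two further ideas are borrowed. Obtaining a density from a quantitative approximation by smoother variables goes back to \cite{FP, DR}. Producing flatness at a given scale from the central limit theorem, and improving it by convolution, are tools from the study of self-similar measures \cite{Hochman, Varju, Kittle}.

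Section \ref{S.Trees} introduces the tree and our assumptions, and Section \ref{S.KR} relates the Kantorovich-Rubinstein distance to a measure of flatness. The main results are stated in Section \ref{S.Main} and applied in Section \ref{S.Applications}. Section \ref{S.Proofs} collects the proofs.

\section{Recursions on branching trees} \label{S.Trees}

Let $\xi$ take values in a countable set $\Xi$, each with positive probability. To each value corresponds an integer $N = N(\xi) \geq 0$ and a map $\Phi_\xi: (\R^m)^N \to \R^m$, which is a constant when $N=0$. A {\em solution} of \eqref{eq:SFPE} is a probability measure $\mu$ on $\R^m$ that can serve as the law of $X$. We fix a norm $\|\cdot\|$ on $\R^m$ and use the same symbol for its operator norm; $|\cdot|$ is the Euclidean norm. The $m \times m$ Jacobian of $\Phi_\xi$ in its $i$th argument is $D_i \Phi_\xi$. The following assumptions are in force throughout Sections \ref{S.Trees}--\ref{S.Main}.

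\begin{itemize}
\item[(A1)] $1 < E[N] \leq \infty$.
\item[(A2)] Each $\Phi_\xi$ is of class $C^2$, and is injective in each argument when the others are fixed. At every point, each $D_i\Phi_\xi$ is invertible and $\|D_i \Phi_\xi\| < 1$.
\item[(A3)] For all $x_1, x_2 \in \R^m$ and all linear subspaces $V_1, V_2$ of a common dimension strictly between $0$ and $m$, there is a value of $\xi$ with $N \geq 2$ such that
$$D_1\Phi_\xi(x_1, \dots, x_N) V_1 \neq D_2\Phi_\xi(x_1, \dots, x_N) V_2 \qquad \text{for all } x_3, \dots, x_N.$$
\end{itemize}
When $m=1$, (A3) is vacuous and (A2) asks only that the maps be $C^2$ with $0 < |D_i\Phi_\xi| < 1$.

Index the nodes of a tree by finite sequences $\bi$ of positive integers, with root $\emptyset$, and give them i.i.d.~copies $\xi_\bi$ of $\xi$. Node $\bi$ has children $(\bi,1), \dots, (\bi, N(\xi_\bi))$. This defines a Galton-Watson tree, whose $n$th generation we call $A_n$ and whose extinction probability we call $\zeta$. By (A1), $\zeta<1$, and $\#A_n \to \infty$ a.s.~on survival.

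The labels in the generations $A_0, \dots, A_{n-1}$ form the {\em shape} $T_n$, which has countably many possible values. Composing the maps $\Phi_{\xi_\bi}$ along the shape gives a map $\Phi^{(n)}$ that turns {\em inputs} $(x_\bi)_{\bi \in A_n}$ into an {\em output} at the root. Its Jacobian with respect to $x_\bi$,
$$\Pi_\bi = D_\bi \Phi^{(n)},$$
is the product of the one-step Jacobians along the path from the root to $\bi$. Thus the linearization of $\Phi^{(n)}$ at a point, $\sum_{\bi \in A_n} \Pi_\bi u_\bi$, is a linear function on a weighted branching tree with matrix weights. For $n \geq 1$, the map $\Phi^{(n)}$ inherits (A2).

\subsection{The finite and infinite parts of a solution} \label{S.Parts}

Let $\mu$ be a solution. If the inputs are i.i.d.~with law $\mu$ and independent of $T_n$, the output has law $\mu$. By Kolmogorov's extension theorem (see \cite{AB}), we can therefore attach values $X_\bi$ to all nodes in such a way that each is the image under $\Phi_{\xi_\bi}$ of the values of its children, and, given $T_n$, the subtrees rooted in $A_n$ are independent copies of the whole tree with its values. Write
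$$\mu = \mu_0 + \mu_\infty,$$
where $\mu_0 = P(X_\emptyset \in \cdot\,, \text{ extinction})$ and $\mu_\infty = P(X_\emptyset \in \cdot\,, \text{ survival})$. There are countably many finite labeled trees, and each determines its root value. Hence $\mu_0$ is purely atomic, has mass $\zeta$, and is the same for all solutions. Our results concern $\mu_\infty$.

\section{The Kantorovich-Rubinstein distance and flatness} \label{S.KR}

For finite measures $\nu, \nu'$ on $\R^m$ with the same total mass $|\nu|$, the Kantorovich-Rubinstein distance is
$$d_1(\nu, \nu') = \inf_\pi \int \|x-y\| \, d\pi(x,y),$$
where $\pi$ ranges over the couplings of $\nu$ and $\nu'$. Weakly convergent probability measures with bounded second moments also converge in $d_1$ \cite{Villani}.

For a Schwartz function $K$ write $K_h(x) = h^{-m} K(x/h)$, and let $\|\cdot\|_1$ be the $L^1$ norm, or the total variation norm for signed measures.

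\begin{defn}
Fix a Schwartz function $\psi$ with $\int \psi = 1$. The {\em roughness} of $\nu$ at scale $h>0$ is
$$\omega_\nu(h) = \sum_{a=1}^m \| h \, \partial_a \psi_h * \nu \|_1.$$
\end{defn}

Since $h \partial_a \psi_h = (\partial_a \psi)_h$, the roughness is a seminorm in $\nu$ bounded by $C\|\nu\|_1$, uniformly in $h$. In particular, the roughness of a mixture is at most the average roughness of its components. Also, the roughness of the law of $y + hU$ at scale $ah$ equals that of the law of $U$ at scale $a$. Here and below, $C$ is a finite constant that may change from line to line and never depends on the scale.

\begin{lemma} \label{L.Basic}
\begin{itemize}
\item[(a)] For every Schwartz function $K$ and every coupling $\pi$ of $\nu$ and $\nu'$,
$$\|K_h * \nu - K_h * \nu'\|_1 \leq C_K \int \min\{1, \|x-y\|/h\} \, d\pi(x,y).$$
In particular, the left side is at most $C_K \, d_1(\nu,\nu')/h$.
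\item[(b)] If $\nu$ is a nondegenerate Gaussian law, then $\omega_\nu(h) \to 0$ as $h \to 0$.
\item[(c)] Let $\{w_c\}$ be countably many nonnegative functions with $\sum_c w_c \leq 1$ and $\sum_c |w_c(x) - w_c(y)| \leq L\|x-y\|$. Then
$$\sum_c \omega_{w_c \nu}(h) \leq \omega_\nu(h) + C L h |\nu|.$$
\end{itemize}
\end{lemma}

\section{Main Results} \label{S.Main}

We first bound the distance between pieces of a solution and linear functions of independent signs, and deduce flatness along a sequence of scales. We then state the regularity theorems that follow.

\subsection{Coupling with a linear function}

\begin{defn}
A map $Y: \{-1,1\}^M \to \R^m$ is an {\em $(M,\alpha,\beta,\eta)$-packet} if there are a center $y$ and coefficients $a_1, \dots, a_M$ with $\alpha \leq \|a_j\| \leq \beta$ such that
$$\Big\| Y(\varepsilon) - y - \sum_{j=1}^M a_j \varepsilon_j \Big\| \leq \eta \qquad \text{for all } \varepsilon \in \{-1,1\}^M.$$
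A law $\mu$ {\em contains a fraction $p$} of such packets if there is a random map $Y$ that is such a packet with probability at least $p$, and $Y(\varepsilon)$ has law $\mu$ when $\varepsilon$ is uniform and independent of $Y$.
\end{defn}

Thus the law of a packet is within Kantorovich-Rubinstein distance $\eta$ of the law of a linear function of independent signs, and this stays true if some of the signs are revealed. The admissible $(y, a_1, \dots, a_M)$ form a compact set, and we always take them to be a measurable function of $Y$.

\begin{prop} \label{P.Coupling}
Let $\mu$ be a solution and $0<p<1-\zeta$. There are constants $0 < \rho<1<R$ with the following property. If $\mu$ contains a fraction $p$ of $(1,\alpha,\beta,0)$-packets, where $\beta \leq 1/2$, then for every $n \geq 0$:
\begin{itemize}
\item[(a)] $\mu$ contains a fraction $p$ of $(1, R^{-n}\alpha, \rho^n \beta, 0)$-packets;
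\item[(b)] if $2^{n+2} R \beta \leq 1$, then $\mu$ contains a fraction $p$ of $(2^n, R^{-n}\alpha, \beta, 2R\,4^n \beta^2)$-packets.
\end{itemize}
\end{prop}

Part (a) supplies very small packets. Part (b) combines exponentially many of them with an error that is quadratic in their size. Neither step reduces the fraction $p$. The central limit theorem then leads to the next result.

\begin{prop} \label{P.Flat}
If $\mu$ is a solution and is not a point mass, then for every choice of $\psi$,
$$\liminf_{h \to 0} \omega_{\mu_\infty}(h) = 0.$$
\end{prop}

\subsection{Absolute continuity}

\begin{theo} \label{T.Main}
Assume (A1)--(A3), and let $\mu$ be a solution of \eqref{eq:SFPE} that is not a point mass. Then $\mu_\infty$ is absolutely continuous with respect to Lebesgue measure on $\R^m$. Hence $\mu$ has an atomic part of mass $\zeta$, an absolutely continuous part of mass $1-\zeta$, and no singular continuous part.
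\end{theo}

When every node branches, much more is true.

\begin{theo} \label{T.Smooth}
In the setting of Theorem \ref{T.Main}, suppose also that $\Xi$ is finite, $N \geq 2$, the maps $\Phi_\xi$ are $C^\infty$, and $\mu$ has compact support. Then $\mu$ has a $C^\infty$ density.
\end{theo}

\begin{remarks}
(i) Branching is essential. The equation $X \eqd X_1/3 \pm 1$, with a fair sign, is solved by a Cantor distribution.

(ii) Some condition such as (A3) is needed when $m \geq 2$. The equation $X \eqd (X_1+X_2)/\sqrt{2}$ in $\R^2$ satisfies (A1) and (A2), and is solved by a Gaussian law on a line.

(iii) Theorem \ref{T.Main} makes no claim about boundedness or continuity of the density. It also does not cover solutions in which messages may be infinite, as happens when variables are frozen.
\end{remarks}

\section{Applications} \label{S.Applications}

We give three families of examples. The first two are scalar, and the third uses the vector-valued form of the theorems.

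\subsection{Random satisfiability}

Let $\sigma(x) = 1/(1+e^{-x})$. In a random $k$-SAT formula in which a variable occurs on average in $d$ clauses, the belief propagation equation for log-likelihood ratios is
\begin{equation} \label{eq:SAT}
X \eqd \sum_{i=1}^{D} s_i \log\Big( 1 - \prod_{j=1}^{k-1} \sigma(s_{ij} X_{ij}) \Big),
\end{equation}
where $D$ is Poisson with mean $d$, the $s_i$ and $s_{ij}$ are fair signs, and all variables on the right are independent (see \cite{MS, 2SAT}). Here $N = (k-1)D$. If $(k-1)d \leq 1$ the tree is finite and the solution is discrete.

\begin{theo} \label{T.SAT}
Let $k \geq 2$ and $(k-1)d>1$, and let $\zeta$ be the root in $(0,1)$ of $\zeta = \exp(-d(1-\zeta^{k-1}))$. Every solution of \eqref{eq:SAT} on $\R$ is the sum of an atomic measure of mass $\zeta$ and a measure with an almost everywhere positive density.
\end{theo}

For $k=2$ we use two known facts. First, for $0<d<2$, the empirical distribution of the marginals of a random 2-SAT formula converges weakly in probability to $\pi_d$, which is the image under $\sigma$ of a solution of \eqref{eq:SAT} (\cite{2SAT}; see also \cite[Section 2.2]{MNZ}). Second, the set of atoms of $\pi_d$ is $\mathbb{Q} \cap (0,1)$ \cite{MNZ}. As $\sigma$ is a diffeomorphism onto $(0,1)$, Theorem \ref{T.SAT} completes the Lebesgue decomposition of $\pi_d$.

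\begin{cor}
For every $1<d<2$,
$$\pi_d(dx) = \sum_{r \in \mathbb{Q} \cap (0,1)} p_r \, \delta_r(dx) + f_d(x) \, dx,$$
where every $p_r>0$, $f_d>0$ almost everywhere on $(0,1)$, and $\int f_d$ is the survival probability of a Poisson$(d)$ Galton-Watson tree.
\end{cor}

\subsection{Ising models with discrete disorder}

The cavity fields of an Ising model on a Galton-Watson tree satisfy
\begin{equation} \label{eq:Ising}
X \eqd H + \sum_{i=1}^N \operatorname{artanh}\big( \tanh(J_i) \tanh(X_i) \big).
\end{equation}
Let $(N, H, J_1, \dots, J_N)$ be discrete, with all $J_i \neq 0$ and $E[N]>1$. This includes the $\pm J$ spin glass, the model with a two-valued random field, and the ferromagnet on a supercritical Erd\H{o}s-R\'enyi graph studied in \cite{DM}.

\begin{theo} \label{T.Ising}
For every solution of \eqref{eq:Ising} that is not a point mass, $\mu_\infty$ is absolutely continuous. If $N \geq 2$ and $(N,H,J_1,\dots,J_N)$ takes finitely many values, every such solution has a $C^\infty$ density.
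\end{theo}

On a chain, a two-valued random field can produce a Cantor distribution \cite{BA}. Theorem \ref{T.Ising} shows that this never happens on a regular tree, however weak the nonzero coupling is.

\subsection{Reconstruction with $q$ states}

Consider a Galton-Watson tree with mean offspring number greater than one. Give the root a uniform color in $\{1, \dots, q\}$, $q \geq 2$, and pass colors independently along the edges through the channel
$$Q_{ab} = \lambda 1(a=b) + \frac{1-\lambda}{q}, \qquad -\frac{1}{q-1} < \lambda < 1, \quad \lambda \neq 0.$$
Let $\mathbf{p}_n$ be the conditional law of the root color given the tree and the colors in $A_n$. This is a backward martingale, so it converges a.s.~to a point $\mathbf{p}$ of the simplex. Reconstruction is said to be possible if $\mathbf{p}$ is not a.s.~uniform. The law of $\mathbf{p}$ is a central object in the theory of spin glasses on sparse graphs and of the stochastic block model \cite{MM, MNS}.

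\begin{theo} \label{T.Potts}
Whenever reconstruction is possible, the law of $\mathbf{p}$ given survival has a density on the $(q-1)$-dimensional simplex. If the offspring number is bounded and at least two, the density is $C^\infty$.
\end{theo}

\section{Proofs} \label{S.Proofs}

The subsections below follow the order in which the results were stated.

\subsection{The Kantorovich-Rubinstein distance and flatness}

\begin{proof}[Proof of Lemma \ref{L.Basic}]
For (a), integrate the bound $\|K_h(\cdot - x) - K_h(\cdot - y)\|_1 \leq C_K \min\{1, \|x-y\|/h\}$ against $\pi$. For (b), if $f$ is the density, then $\|h\partial_a \psi_h * f\|_1 \leq h \|\psi\|_1 \|\partial_a f\|_1$. For (c), take $K = \partial_a \psi$ and write
$$K_h * (w_c \nu)(z) = w_c(z) \, K_h * \nu(z) + \int K_h(z-x) \big(w_c(x) - w_c(z)\big) \, \nu(dx).$$
Sum the absolute values over $c$ and integrate in $z$. The first terms contribute at most $\|K_h * \nu\|_1$, and the second at most $L h |\nu| \int \|u\| |K(u)| \, du$.
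\end{proof}

\subsection{Coupling with a linear function}

We group the generations into blocks. A block should be deep enough to branch with good probability, and on most blocks we want uniform bounds.

\begin{lemma} \label{L.Block}
Let $\mu$ be a solution and $0<p<1-\zeta$. There exist $\ell \geq 1$, a finite set $\mathcal{S}$ of values of $T_\ell$, and $r>0$ such that, for i.i.d.~inputs with law $\mu$, the event $\mathcal{R} = \{T_\ell \in \mathcal{S}, \ \|X_\bi\| \leq r \text{ for all } \bi \in A_\ell\}$ satisfies
\begin{equation} \label{eq:Block}
P\big( \mathrm{Bin}(\#A_\ell, p) \geq 2 \big) - P(\mathcal{R}^c) \geq p.
\end{equation}
Moreover, for any $\ell \geq 1$, finite $\mathcal{S}$ and $r$, there are $0<\rho<1<R$ such that the following hold for shapes in $\mathcal{S}$, as long as all inputs stay in $B = \{x : \|x\| \leq r+1\}$:
\begin{itemize}
\item[(i)] $\|\Pi_\bi\| \leq \rho$ and $\|\Pi_\bi^{-1}\| \leq R$ for all $\bi \in A_\ell$;
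\item[(ii)] moving one input by $u$ moves the output by a vector with norm in $[\|u\|/R, \, \rho\|u\|]$;
\item[(iii)] moving two inputs $\bu, \bv$ by $u,v$ moves the output by $\Pi_\bu u + \Pi_\bv v$, up to an error of norm at most $R \max\{\|u\|,\|v\|\}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The first probability in \eqref{eq:Block} tends to $1-\zeta>p$ as $\ell \to \infty$. Fix a large $\ell$, and then take $\mathcal{S}$ and $r$ large. Since $\mathcal{S}$ is finite and $B$ is compact and convex, (A2) and Taylor's formula give (i), (iii) and the upper bound in (ii). The lower bound in (ii) follows from (i) and Taylor's formula when $\|u\|$ is small, and from injectivity and compactness when $\|u\|$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.Coupling}]
Take the constants from Lemma \ref{L.Block}. Suppose that $\mu$ contains a fraction $p$ of $(M,\alpha,\beta,\eta)$-packets, with $M\beta + \eta \leq 1/2$. We claim that it contains a fraction $p$ of packets with parameters
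\begin{equation} \label{eq:Step}
\big( 2M, \ \alpha/R, \ \beta, \ 2\eta + R(M\beta+\eta)^2 \big).
\end{equation}

Give each $\bi \in A_\ell$ an independent copy $(Y_\bi, \varepsilon_\bi)$ of the random map and its signs, and use the inputs $X_\bi = Y_\bi(\varepsilon_\bi)$. The output has law $\mu$. Call $\bi$ {\em active} if $Y_\bi$ is a packet with the given parameters. If there are at least two active nodes, let $\bu$ and $\bv$ be the first two in lexicographic order. Define $Y'(\varepsilon,\varepsilon')$ to be the output obtained from the inputs $Y_\bu(\varepsilon)$ and $Y_\bv(\varepsilon')$ at these nodes and $X_\bi$ at all others. If there are fewer than two active nodes, let $Y'$ be constant and equal to the output.

The choice of $\bu$ and $\bv$ does not involve any signs. Hence $(\varepsilon_\bu,\varepsilon_\bv)$ is uniform and independent of $Y'$, and $Y'$ evaluated at independent uniform signs has law $\mu$.

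By \eqref{eq:Block}, with probability at least $p$ there are two active nodes and $\mathcal{R}$ occurs. In that case the centers $y_\bu, y_\bv$ and the ranges of $Y_\bu, Y_\bv$ lie in $B$, because $M\beta+\eta \leq 1/2$. Compute the output $y'$ and the Jacobians $\Pi_\bu, \Pi_\bv$ with $y_\bu$ and $y_\bv$ as inputs at $\bu$ and $\bv$. We drive the block and its linearization with the same signs. By (i) and (iii),
$$\Big\| Y'(\varepsilon,\varepsilon') - y' - \sum_{j=1}^M \Pi_\bu a_{\bu,j} \, \varepsilon_j - \sum_{j=1}^M \Pi_\bv a_{\bv,j} \, \varepsilon_j' \Big\| \leq 2\eta + R(M\beta+\eta)^2,$$
and the new coefficients have norms in $[\alpha/R, \beta]$. This proves \eqref{eq:Step}.

For (b), put $\eta_i = 2R\,4^i\beta^2$. For $i \leq n$ the hypothesis gives $\eta_i \leq 2^i\beta$ and $2^i\beta+\eta_i \leq 1/2$, and therefore
$$2\eta_i + R(2^i\beta+\eta_i)^2 \leq 8R\,4^i\beta^2 = \eta_{i+1}.$$
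Part (b) follows by applying \eqref{eq:Step} $n$ times.

For (a), repeat the construction with $M=1$ and $\eta=0$, letting only the input at $\bu$ vary. Any map $Y'$ on $\{-1,1\}$ is exactly affine, with coefficient $(Y'(1)-Y'(-1))/2$. By (ii), this coefficient has norm in $[\alpha/R, \rho\beta]$ with probability at least $p$. Now iterate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.Flat}]

{\it Step 1: Small packets of comparable size.} Multiplying the norm by a constant affects neither the assumptions nor the conclusion, so we may suppose that two distinct points of the support of $\mu$ are at distance less than one. Let $Y(1)$ and $Y(-1)$ be independent with law $\mu$. This shows that $\mu$ contains a fraction $p_0$ of $(1,\alpha_0,1/2,0)$-packets, for some $\alpha_0>0$ and $0<p_0<1-\zeta$.

By Proposition \ref{P.Coupling}(a), there are $0<c_1<c_2$ such that, for every $n \geq 1$, $\mu$ contains a fraction $p_0$ of two-point packets with $\log(1/\|a_1\|) \in [c_1 n, c_2 n]$. This interval is covered by $L_1$ intervals of the form $[u,3u/2]$ with $u \geq c_1 n$, where $L_1$ does not depend on $n$. Put $p_1 = p_0/L_1$. We conclude that, along a sequence $s \to 0$, $\mu$ contains a fraction $p_1$ of $(1,s^{3/2},s,0)$-packets. Limits in $s$ below are taken along this sequence.

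\medskip
{\it Step 2: A Gaussian component.} Let $R$ be the constant of Proposition \ref{P.Coupling} for $p_1$, and let $n$ be the largest integer with $(4R)^n \leq s^{-1/4}$. For small $s$, part (b) gives a fraction $p_1$ of $(2^n,\alpha,s,\eta)$-packets, where $\alpha = R^{-n}s^{3/2}$ and $\eta = 2R\,4^n s^2$. Note that
$$\eta/\alpha \leq 2Rs^{1/4} \to 0 \qquad \text{and} \qquad s/\alpha \leq R^n (4R)^{2n+2}.$$
By the second bound, $[\alpha,s]$ is covered by $L_2$ intervals $[b,2^{n/4}b]$ with $\alpha \leq b \leq s$, where $L_2$ does not depend on $s$. Every packet has at least $2^n/L_2$ coefficients with norms in one of these intervals. Hence there is a deterministic $b$ for which this happens on an event $G$, determined by the random map $Y$, of probability at least $p_2 = p_1/L_2$.

Set $h = 2^{n/3}b$. Then $h \leq s^{3/4} \to 0$ and $\eta/h \to 0$. On $G$, each of the coefficients just found satisfies $|a_j|/h \leq C2^{-n/12}$, while the sum of the $|a_j|^2/h^2$ is at least $2^{n/3}/C$. For small $s$ we can therefore select, as a function of $Y$, a set $J$ of them with
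$$1 \leq h^{-2} \sum_{j \in J} |a_j|^2 \leq 2.$$
Off $G$ let $J$ be empty. Let $\mathcal{G}$ be the sigma-algebra generated by $Y$ and the signs outside $J$. Then $X = Y(\varepsilon)$ can be written as
$$X = Z + hV,$$
where on $G$ we take $Z = y + \sum_{j \notin J} a_j \varepsilon_j$, and off $G$ we take $Z = X$. Both $Z$ and $\Sigma = h^{-2}\sum_{j \in J} a_j a_j^T$ are $\mathcal{G}$-measurable, and $V$ is within $\eta/h$ of $h^{-1}\sum_{j \in J} a_j\varepsilon_j$. Let $\gamma_\Sigma$ be the centered Gaussian law with covariance $\Sigma$. Then
\begin{equation} \label{eq:CLT}
d_1\big( P(V \in \cdot \mid \mathcal{G}), \, \gamma_\Sigma \big) \to 0, \qquad s \to 0,
\end{equation}
uniformly over the probability space. Indeed, any sequence of such coefficient families has a subsequence along which $\Sigma$ converges. Along it Lindeberg's theorem gives weak convergence, and the second moments are bounded.

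Passing to a subsequence, $(Z,\Sigma)$ converges in distribution to a pair $(X^0,\Sigma^0)$. Here $X^0$ has law $\mu$, and $P(\Sigma^0 \neq 0) \geq P(\operatorname{tr}\Sigma^0 \geq 1) \geq p_2$.

\medskip
{\it Step 3: The covariance acquires full rank.} Attach i.i.d.~copies of $(X^0,\Sigma^0)$ to the nodes of $A_k$. Let $X^k$ be the output produced by the first components, and let
$$\Sigma^k = \sum_{\bi \in A_k} \Pi_\bi \Sigma^0_\bi \Pi_\bi^T.$$
By the chain rule, $(X^{k+1},\Sigma^{k+1})$ is obtained from i.i.d.~copies of $(X^k,\Sigma^k)$ by applying one generation of the same rule. The range of a sum of positive semidefinite matrices is the sum of their ranges. Thus the range of $\Sigma^{k+1}$ is $\sum_{i=1}^N D_i\Phi_\xi V_i$, where $V_i$ is the range of the $i$th copy of $\Sigma^k$.

Suppose that $\Sigma^k$ has rank $j$ with positive probability, where $0<j<m$. Condition on the first two copies, on the event that both have rank $j$. By (A3), with positive probability $N \geq 2$ and $D_1\Phi_\xi V_1 \neq D_2\Phi_\xi V_2$, and then $\Sigma^{k+1}$ has rank greater than $j$. It follows that for some $k_0$ the matrix $\Sigma^{k_0}$ is invertible with probability $p_3>0$.

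Since the Jacobians are invertible, a node has an invertible matrix as soon as one of its children does. Therefore
$$P(\Sigma^{k_0+k} \text{ is singular}) \leq E\big[(1-p_3)^{\#A_k}\big] \to \zeta.$$
On the other hand, $\Sigma^k=0$ when $A_k$ is empty, and $P(A_k \text{ is empty}) \to \zeta$. Writing $S_k$ for the event that $A_k$ is not empty, we obtain
\begin{equation} \label{eq:Rank}
P(S_k, \ \Sigma^k \text{ is singular}) \to 0, \qquad k \to \infty.
\end{equation}

\medskip
{\it Step 4: Flatness.} Fix $k$ and $a>0$, and let $\nu_k = P(X_\emptyset \in \cdot\,, S_k)$. Then $\|\nu_k - \mu_\infty\|_1 = P(S_k)-(1-\zeta)$. We realize $\nu_k$ by giving the nodes of $A_k$ independent copies $Z_\bi + hV_\bi$ of the representation from Step 2. Let $\mathcal{H}$ be generated by $T_k$ and the copies of $\mathcal{G}$. The $Z_\bi$ and $V_\bi$ are tight as $s \to 0$, so Taylor's formula gives
$$h^{-1}\big( X_\emptyset - \Phi^{(k)}({\bf Z}) \big) - \sum_{\bi \in A_k} \Pi_\bi V_\bi \to 0 \quad \text{in probability},$$
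where ${\bf Z} = (Z_\bi)_{\bi \in A_k}$ and the $\Pi_\bi$ are evaluated at ${\bf Z}$.

Using \eqref{eq:CLT}, couple each $V_\bi$ with a Gaussian vector, conditionally on $\mathcal{H}$ and independently for different nodes. Then $h^{-1}(X_\emptyset - \Phi^{(k)}({\bf Z}))$ differs by a term that tends to zero in probability from a vector whose conditional law is $\gamma_\Gamma$, where $\Gamma = \sum_\bi \Pi_\bi \Sigma_\bi \Pi_\bi^T$. The measure $\nu_k$ is a mixture of conditional laws given $\mathcal{H}$, so Lemma \ref{L.Basic}(a) yields
$$\omega_{\nu_k}(ah) \leq E\big[ 1(S_k) \, \omega_{\gamma_\Gamma}(a) \big] + o(1), \qquad s \to 0.$$
The function $\Gamma \mapsto \omega_{\gamma_\Gamma}(a)$ is bounded, and it is continuous by the same lemma. For each fixed shape, $\Gamma$ converges in distribution to $\Sigma^k$. Hence
$$\liminf_{h \to 0} \omega_{\mu_\infty}(h) \leq C\big( P(S_k) - (1-\zeta) \big) + E\big[ 1(S_k) \, \omega_{\gamma_{\Sigma^k}}(a) \big].$$
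Let $a \to 0$. By Lemma \ref{L.Basic}(b) and bounded convergence, the last term has upper limit at most $C P(S_k, \Sigma^k \text{ is singular})$. Now let $k \to \infty$ and use \eqref{eq:Rank}.
\end{proof}

\subsection{Absolute continuity}

\begin{proof}[Proof of Theorem \ref{T.Main}]
Fix $0<p<1-\zeta$. We will find an absolutely continuous measure $\mu_1 \leq \mu_\infty$ of mass at least $p$. Since $p$ is arbitrary, this proves the theorem. Take $\ell,\mathcal{S},r,B,\rho,R$ from Lemma \ref{L.Block}, and let $\chi:\R^m \to [0,1]$ be smooth, equal to one on $\{\|x\| \leq r\}$, and zero outside $B$.

\medskip
{\it Step 1: A part of $\mu_\infty$ that satisfies a binary equation.} Use the tree with values from Section \ref{S.Parts}, and attach an independent uniform variable on $(0,1)$ to each node. A node $\bi$ {\em passes} if its uniform variable is at most $\chi(X_\bi)$. The {\em successors} of a node are its descendants $\ell$ generations below. A node is {\em regular} if the shape of depth $\ell$ rooted at it lies in $\mathcal{S}$ and all its successors pass.

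Declare every node $0$-marked. Declare a node $(n+1)$-marked if it is regular and has at least two $n$-marked successors, and {\em marked} if it is $n$-marked for all $n$. These events decrease in $n$, and by \eqref{eq:Block} and induction each has probability at least $p$. A node has finitely many successors, so it is marked if and only if it is regular and has two marked successors. Let
$$\mu_1 = P(X_\emptyset \in \cdot\,, \ \emptyset \text{ is marked}).$$
A marked root has infinitely many descendants, so $\mu_1 \leq \mu_\infty$, and $|\mu_1| \geq p$.

Given $T_\ell$, the successors of the root carry independent values, marks and uniform variables. Whether a node is marked does not depend on its own uniform variable. Hence the law of the value of a successor, on the event that it is marked and passes, is $\chi\mu_1$. Decompose the event that the root is marked according to the shape, the positions of the first two marked successors, and the values at the other successors. This gives
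\begin{equation} \label{eq:Binary}
\mu_1 = \int (F_z)_* \big( \chi\mu_1 \otimes \chi\mu_1 \big) \, \Lambda(dz),
\end{equation}
where the subscript $*$ denotes the image measure, and $F_z$ is the map $\Phi^{(\ell)}$ for a shape in $\mathcal{S}$ with all but two inputs frozen at points of $B$. The measure $\Lambda$ is finite because $\mathcal{S}$ is.

\medskip
{\it Step 2: Branching squares the roughness.} Let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|$, and put $\theta = \sqrt{\rho}$. Choose $\psi$ so that its Fourier transform $\hat\psi$ is smooth and even, equals one on $\{\|t\|_* \leq \theta\}$, and vanishes outside $\{\|t\|_* \leq 1\}$. Write $\omega = \omega_{\mu_1}$. Let $K$ be a Schwartz function such that $\hat K$ is supported in $\{\theta^2 \leq \|t\|_* \leq 1\}$. We claim that
\begin{equation} \label{eq:Square}
\|K_h * \mu_1\|_1 \leq C \big( \omega(h/\theta)^2 + h^{1/3} \big), \qquad 0<h \leq 1.
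\end{equation}

Put $h' = h/\theta$ and $\delta = h^{2/3}$. Let $\{\kappa_c\}_{c \in \delta\mathbb{Z}^m}$ be the partition of unity formed by products of tent functions of half-width $\delta$, and set $\nu_c = \kappa_c\chi\mu_1$. By Lemma \ref{L.Basic}(c) with $L = C/\delta$,
\begin{equation} \label{eq:Local}
\sum_c \omega_{\nu_c}(h') \leq \omega(h') + Ch^{1/3}.
\end{equation}

Fix $z$ and two indices $c,c'$ with nonzero $\nu_c, \nu_{c'}$. Linearize $F_z$ at a point in the support of $\nu_c \otimes \nu_{c'}$, and let $\Pi,\Pi'$ be the two Jacobians there. By Lemma \ref{L.Block}(iii), the measure $(F_z)_*(\nu_c \otimes \nu_{c'})$ is within Kantorovich-Rubinstein distance $C\delta^2|\nu_c||\nu_{c'}|$ of a translate of the convolution $(\Pi_*\nu_c) * (\Pi'_*\nu_{c'})$. Since $\delta^2/h = h^{1/3}$, Lemma \ref{L.Basic}(a) gives
\begin{equation} \label{eq:Linear}
\big\| K_h * (F_z)_*(\nu_c \otimes \nu_{c'}) \big\|_1 \leq \big\| K_h * (\Pi_*\nu_c) * (\Pi'_*\nu_{c'}) \big\|_1 + Ch^{1/3}|\nu_c||\nu_{c'}|.
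\end{equation}

As $\hat K$ vanishes near the origin, $K = \Delta W$ for a Schwartz function $W$ whose Fourier transform has the same support. If $\hat W(ht) \neq 0$, then $\|h'\Pi^T t\|_* \leq \rho/\theta = \theta$, so $\hat\psi(h'\Pi^T t)=1$. The same holds for $\Pi'$. Comparing Fourier transforms, we find
$$K_h * (\Pi_*\nu_c) * (\Pi'_*\nu_{c'}) = \sum_{a=1}^m W_h * \big[ h\partial_a \Pi_*(\psi_{h'} * \nu_c) \big] * \big[ h\partial_a \Pi'_*(\psi_{h'} * \nu_{c'}) \big].$$
Because $\|\Pi^{-1}\| \leq R$, the chain rule bounds the $L^1$ norm of the first bracket by $C\omega_{\nu_c}(h')$, and similarly for the second. So the first term on the right of \eqref{eq:Linear} is at most $C\omega_{\nu_c}(h')\,\omega_{\nu_{c'}}(h')$. All constants are uniform in $z$, $c$ and $c'$. Summing over $c$ and $c'$, and using \eqref{eq:Local} and \eqref{eq:Binary}, proves \eqref{eq:Square}.

\medskip
{\it Step 3: Iteration.} The function $K = \psi - \psi_{1/\theta}$ and its first derivatives have Fourier transforms with the required support. Moreover,
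$$h\partial_a\psi_h = (\partial_a K)_h + \theta \, h'\partial_a\psi_{h'}.$$
Thus \eqref{eq:Square} gives a constant $C_0$ such that
\begin{equation} \label{eq:Recursion}
\omega(h) \leq \theta\,\omega(h/\theta) + C_0\,\omega(h/\theta)^2 + C_0h^{1/3}, \qquad 0<h \leq 1.
\end{equation}

To start the recursion, write $\mu_1 = w\mu_\infty$ with $0 \leq w \leq 1$. For any Lipschitz function $w':\R^m \to [0,1]$, Lemma \ref{L.Basic}(c) gives
$$\omega(h) \leq C\int |w-w'| \, d\mu_\infty + \omega_{\mu_\infty}(h) + Ch\operatorname{Lip}(w').$$
The integral can be made arbitrarily small, so $\liminf_{h \to 0}\omega(h)=0$ by Proposition \ref{P.Flat}.

Fix $\tau \in (\theta^{1/3},1)$ and put $\epsilon = (\tau-\theta)/(2C_0)$. Choose $h_0 \leq 1$ with $\omega(h_0) \leq \epsilon$ and $h_0^{1/3} \leq \epsilon^2$, and let $h_n = \theta^n h_0$. If $\omega(h_n) \leq \epsilon\tau^n$, then \eqref{eq:Recursion} gives
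$$\omega(h_{n+1}) \leq \theta\epsilon\tau^n + 2C_0\epsilon^2\tau^n = \epsilon\tau^{n+1}.$$
Hence $\omega(h_n) \leq \epsilon\tau^n$ for all $n$. Applying \eqref{eq:Square} to $K$ itself, we get $\|\psi_{h_{n+1}} * \mu_1 - \psi_{h_n} * \mu_1\|_1 \leq C\tau^n$. So $\psi_{h_n} * \mu_1$ converges in $L^1$. It also converges to $\mu_1$ in the sense of distributions. Therefore $\mu_1$ has a density, and for some $\gamma>0$,
\begin{equation} \label{eq:Besov}
\|\mu_1 - \psi_{h_n} * \mu_1\|_1 \leq Ch_n^\gamma, \qquad n \geq 0.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Smooth}]
In the preceding proof take $\ell=1$, let $\mathcal{S}$ contain all shapes, and let $\{\|x\| \leq r\}$ contain the support of $\mu$. Every node is then marked, so \eqref{eq:Besov} holds with $\mu_1=\mu$.

For a large frequency $t$, choose $h = h_n$ with $\theta|t|^{-1/2} < h \leq |t|^{-1/2}$, and put $f = \chi \cdot (\psi_h * \mu)$. Then $\|\mu-f\|_1 \leq Ch^\gamma$, and the derivatives of $f$ of order $j$ have $L^1$ norm at most $C_jh^{-j}$. Fix $k$. The characteristic function of $\mu$ is an average, over finitely many shapes, of the integrals of $\exp(i\,t \cdot \Phi^{(k)})$ against $\mu^{\otimes M}$, where $M = \#A_k \geq 2^k$. Write
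$$\mu^{\otimes M} = (\mu-f)^{\otimes M} + \sum_{i=1}^M (\mu-f)^{\otimes(i-1)} \otimes f \otimes \mu^{\otimes(M-i)}.$$
The first term contributes $O(h^{\gamma 2^k})$. In each of the others, integrate first in the variable $x_\bi$ that carries $f$. The phase has gradient $\Pi_\bi^T t$ in this variable. On $B^M$ this gradient has norm at least a constant times $|t|$, and the higher derivatives of the phase are $O(|t|)$. Integrating by parts $j$ times therefore gives $O((h|t|)^{-j})$ for every $j$.

Thus the characteristic function is $O(|t|^{-\gamma 2^{k-1}})$. Since $k$ is arbitrary, Fourier inversion gives a $C^\infty$ density.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{T.SAT}]
For a given clause write $\sigma_j = \sigma(s_{ij}x_{ij})$ and $u = \prod_j \sigma_j$, so that $0<u \leq \sigma_j<1$. The partial derivative of the right side of \eqref{eq:SAT} in $x_{ij}$ has absolute value
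$$\frac{u(1-\sigma_j)}{1-u} \in (0,u].$$
Hence (A2) holds. Also $E[N]=(k-1)d>1$, and the generating function of $N$ is $x \mapsto \exp(-d(1-x^{k-1}))$, which identifies $\zeta$.

A solution $\mu$ is compound Poisson: $\mu = e^{-d}\sum_{n \geq 0} d^n\nu^{*n}/n!$, where $\nu$ is the symmetric law of one summand. So $\mu$ has an atom at $0$, and then $\nu$ has atoms at $\pm b_0$, where $b_0 = \log(1-2^{1-k})<0$. Consequently $\mu$ has atoms at all points $nb_0$, $n \geq 0$. It is not a point mass, and Theorem \ref{T.Main} shows that $\mu_\infty$ has a density $f$.

It remains to show that $f>0$ almost everywhere. The compound Poisson formula gives $\mu * \nu \ll \mu$. If $b$ is an atom of $\nu$, the translates of $\mu_\infty$ by $\pm b$ are thus absolutely continuous with respect to both $\mu$ and Lebesgue measure, and hence with respect to $\mu_\infty$. So $\{f>0\}$ is invariant under translation by $b$, up to a null set. The points $\log(1-\sigma(nb_0)^{k-1})$ are nonzero atoms of $\nu$ and tend to zero. A set of positive measure with arbitrarily small periods has full measure.
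\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Ising}]
With $u = \tanh J_i$ and $v = \tanh x_i$, the $i$th partial derivative is $u(1-v^2)/(1-u^2v^2)$. Its absolute value lies in $(0,|u|]$, so (A2) holds and Theorem \ref{T.Main} applies. The right side of \eqref{eq:Ising} is at most $|H|+\sum_i|J_i|$ in absolute value. Under the additional assumptions every solution therefore has compact support, and Theorem \ref{T.Smooth} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Potts}]
Work in the quotient $\R^q/\R{\bf 1} \cong \R^{q-1}$, where ${\bf 1}$ is the vector of ones, with the norm $\|x\| = \max_a x_a - \min_a x_a$. Define
$$g(x)_a = \log \sum_{b=1}^q Q_{ab}e^{x_b}.$$
This is a bounded smooth map of the quotient to itself, and it commutes with permutations of the coordinates. By Bayes' rule and passage to the limit, $\mathbf{p}(a)$ is proportional to $\prod_i \sum_b Q_{ab}\,\mathbf{p}^{(i)}(b)$, where $\mathbf{p}^{(i)}$ is the posterior computed in the subtree of the $i$th child. In particular, all entries of $\mathbf{p}$ are positive.

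Let $\mu$ be the law of $\log\mathbf{p}$ given that the root has color 1. Given that the root has color $b$, the law is the image of $\mu$ under any permutation that sends 1 to $b$. Hence $\mu$ solves
$$X \eqd \sum_{i=1}^N P_i \, g(X_i),$$
where the $P_i$ are i.i.d.~permutations of the coordinates, independent of $N$, and $P_i = P$ with probability $Q_{1,P(1)}/(q-1)!>0$.

The matrix $Q$ is invertible since $\lambda \neq 0$, so $g$ is injective. The Jacobian of $g$ is induced by the matrix with entries $Q_{ab}e^{x_b}/\sum_c Q_{ac}e^{x_c}$. This matrix is invertible and stochastic, and all its entries are positive. It therefore acts on the quotient as an invertible map of norm less than one. Permutations are isometries, so (A2) holds.

For (A3), take a value $N \geq 2$ of positive probability, and put $U_i = Dg(x_i)V_i$. If $P_1U_1 = P_2U_2$ for all permutations $P_1$ and $P_2$, then $U_1$ is invariant under the symmetric group. This is impossible, because the action of that group on $\R^q/\R{\bf 1}$ is irreducible and $0<\dim U_1<q-1$.

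Finally, suppose that $\mu$ is a point mass at $x$. Varying $P_1$ in the equation shows that $g(x)$ is fixed by all permutations. Then $g(x)=0$, so $x=0$ and reconstruction is impossible. In all other cases Theorem \ref{T.Main} applies. On extinction $\mathbf{p}$ is uniform, so $\mu_0 = \zeta\delta_0$ accounts exactly for that event, and $\log\mathbf{p}$ has a density on survival. If $N$ is bounded and at least two, then $\mu$ has compact support because $g$ is bounded, and Theorem \ref{T.Smooth} applies. To conclude, average over the root color and note that $\mathbf{p} \mapsto \log\mathbf{p}$ is a diffeomorphism from the open simplex onto the quotient.
\end{proof}

\end{document}
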